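\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{claim}[theo]{Claim}
\newtheorem{ex}[theo]{Example}
\newtheorem{facts}[theo]{Facts}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}

\title[Multiple loci of a general projection]{On the components of the
multiple loci of a general projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gruson and Peskine conjectured that the $k$-fold locus of a general
projection of a smooth $n$-fold of codimension $c$ is irreducible if
$n>k(c-1)$. We consider the case in which the $(k+1)$-secant lines fill the
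ambient space. We prove, in the whole conjectured range, that every
irreducible component of the scheme of $k$-secant lines accounts for at most
one component of this locus. We deduce that the locus is irreducible if that
scheme is smooth in codimension one, or if $k\ge3$ and $n>(2k-3)(c-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a smooth irreducible complex projective variety of
dimension $n$ and codimension $c\ge2$. Project $X$ to $\PP^{N-1}$ from a
general point $P$, and let $X_k\subset\PP^{N-1}$ be the set of points whose
fibre has length at least $k$. Thus $X_k$ parametrizes the $k$-secant lines
of $X$ through $P$. Gruson and Peskine proved in \cite{GP} that $X_k$ is empty
or of pure dimension $N-1-k(c-1)$, and that its normalization is smooth.
Another proof was given by Ran in \cite{R2}.

There are classical examples in which $X_k$ is reducible. For the Veronese
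surface in $\PP^4$ the double curve $X_2$ consists of three concurrent lines,
and Franchetta showed that no other smooth surface in $\PP^4$ has a reducible
double curve (\cite{Fr}). For the Palatini threefold in $\PP^5$ the triple
curve $X_3$ consists of four concurrent lines (\cite{GP}, Example 5.3). In
both cases $n=k(c-1)$. Gruson and Peskine conjectured (\cite{GP}, \S5) that
$X_k$ is irreducible whenever $(k+1)(c-1)<N-1$, that is, whenever
\begin{equation}\label{range}
n>k(c-1).
\end{equation}
For $k=2$ this is a theorem of Lopez and Ran (\cite{LR}).

Let $\Sigma_k$ be the scheme of lines marked with $k$ points of $X$, and call
an irreducible component of $\Sigma_k$ \emph{filling} if its lines cover
$\PP^N$. The locus $X_k$ can be reducible for two reasons. There may be
several filling components, or the lines of a single component which pass
through $P$ may form a reducible variety. The second possibility occurs for
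the Veronese surface. Our main result excludes it as soon as \eqref{range}
holds and the $(k+1)$-secant lines cover $\PP^N$.

\begin{theo}\label{main}
Let $k\ge2$. Assume that $n>k(c-1)$ and that $X_{k+1}\ne\emptyset$. Then for
every filling component $\Sigma$ of $\Sigma_k$ the lines of $\Sigma$ through a
general point form an irreducible variety. In this way the filling components
of $\Sigma_k$ correspond bijectively to the irreducible components of $X_k$.
\end{theo}

The proof uses the Stein factorization $\pi:Y\to\PP^N$ of the universal line
over $\Sigma$. A general line of $\Sigma$ lifts to $Y$, and along the lift
$\pi$ can ramify only over the $k$ marked points. A $(k+1)$-secant line can be
marked in $k+1$ ways, and \eqref{range} forces the resulting lifts to
coincide. Since each point is left unmarked once, $\pi$ is \'etale along the
common lift, and this implies that $\deg\pi=1$. Comparing such a Stein
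factorization with its ramification along free curves is a familiar device in
the study of rational curves, see for instance \cite{LT}. The point here is
the change of marking.

Theorem \ref{main} replaces the conjecture by a question about $\Sigma_k$
alone, which we can answer in two cases.

\begin{theo}\label{irr}
Under the assumptions of Theorem \ref{main}, the locus $X_k$ is irreducible if
one of the following holds:
\begin{itemize}
\item[(i)] the singular locus of $\Sigma_k$ meets every filling component in
codimension at least two;
\item[(ii)] $k\ge3$ and $n>(2k-3)(c-1)$.
\end{itemize}
\end{theo}

For $k\ge3$ the assumption $X_{k+1}\ne\emptyset$ is a numerical one. It holds,
for example, if $X$ is nondegenerate and its degree has no prime factor
$\le k$, see Corollary \ref{nonempty}.

These results do not prove the conjecture in full. We do not treat the case
$X_{k+1}=\emptyset$. Moreover, for $k\ge4$ and $k(c-1)<n\le(2k-3)(c-1)$ we
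prove that the filling component is unique only under condition (i).

In \S2 we fix the notation. In \S3 we compare the different markings of a
multisecant line. Theorem \ref{main} is proved in \S4 and Theorem \ref{irr} in
\S5.

\section{Notations and Preliminaries}

We put $m=c-1$ and $d=\deg X$. We denote by $H$ the hyperplane class, by $N_X$
the normal bundle of $X$, and by $\GG$ the Grassmannian of lines in $\PP^N$.

Let $F_j$ be the variety of the $(L,x_1,\dots,x_j)$ with $L\in\GG$ and
$x_a\in L$. It is smooth of dimension $2N-2+j$. We denote by
$\Sigma_j\subset F_j$ the closed subscheme where the divisor $x_1+\dots+x_j$
of $L$ is a subscheme of $X$. This is the ordered aligned Hilbert scheme of
\cite{GP}. The ideal of $X$ has $c$ generators near any finite set, so
$\Sigma_j$ is locally defined in $F_j$ by $jc$ equations. In particular each
of its components has dimension at least $2N-2-jm$. Note that $\Sigma_2$ is
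the blow-up of $X\times X$ along the diagonal.

Let $\UU_j\to\Sigma_j$ be the universal line and let
$\theta_j:\UU_j\to\PP^N$ be the natural map. We regard the fibre
$T_j(P)=\theta_j^{-1}(P)$ as a subscheme of $\Sigma_j$. Its expected dimension
is
$$e_j=N-1-jm=n-(j-1)m.$$
Condition \eqref{range} says that $e_{k+1}\ge1$, or equivalently that
$e_k\ge c$.

\begin{definition}
An irreducible component $\Sigma$ of $\Sigma_j$ is \emph{filling} if
$\Sigma\cap T_j(P)\ne\emptyset$ for every $P\in\PP^N$.
\end{definition}

\begin{rem}\label{ample}
Let $P\notin X$. Then $T_j(P)$ is finite over the space $\PP^{N-1}$ of lines
through $P$, and for general $P$ its image is $X_j$. The pull-back $h$ of the
hyperplane class of $\PP^{N-1}$ is therefore ample, and we use it to compute
degrees. Identify $\PP^N\setminus\{P\}$ with the total space of
$\OO_{\PP^{N-1}}(1)$. Then the point $x_a$ is given by a section $t_a$ of
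$\OO(h)$ on $T_j(P)$, we have $x_a^*H=h$, and the locus $x_a=x_b$ is the zero
scheme of $t_a-t_b$. So this locus meets every closed subvariety of $T_j(P)$
of positive dimension.
\end{rem}

The following is a special case of the Aligned Ordered Hilbert Scheme Theorem
of Gruson and Peskine.

\begin{theo}[\cite{GP}]\label{gp}
For general $P$ and every $j$, the scheme $T_j(P)$ is empty or smooth of pure
dimension $e_j$.
\end{theo}

\begin{rem}\label{smooth}
Every component of $\UU_j$ has dimension at least $N+e_j$. Hence, at a point
where a fibre of $\theta_j$ is smooth of dimension $e_j$, both $\UU_j$ and
$\theta_j$ are smooth. For general $P$ it follows that $\Sigma_j$ is smooth of
dimension $2N-2-jm$ along $T_j(P)$. So $T_j(P)$ is the disjoint union of its
intersections with the filling components.
\end{rem}

The next observation is also contained in \cite{GP}, \S3. We include the short
proof, because we will apply it to a point $Q$ of $X$.

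\begin{prop}\label{free}
Let $z=(L,x_1,\dots,x_j)\in\Sigma_j$. Assume that the $x_a$ are distinct and
that $L$ is not tangent to $X$ at any of them. If $T_j(Q)$ is smooth of
dimension $e_j$ at $z$ for one point $Q\in L\setminus\{x_1,\dots,x_j\}$, then
it is so for every such point.
\end{prop}

\begin{proof}
The projection from $Q$ embeds each germ $(X,x_a)$ as a smooth germ of
codimension $m$ in $\PP^{N-1}$. The germ of $T_j(Q)$ at $z$ is the
scheme-theoretic intersection of these $j$ germs. So it is smooth of dimension
$e_j$ if and only if their tangent spaces are transversal.

Let $\widehat L$ and $\widehat T_a$ be the subspaces of $\CC^{N+1}$
corresponding to $L$ and to the embedded tangent space of $X$ at $x_a$. Up to
a scalar, the tangent space of $\PP^{N-1}$ at $L$ is identified with
$\CC^{N+1}/\widehat L$, and that of the $a$-th germ with
$(\widehat T_a+\widehat L)/\widehat L$. These spaces do not depend on $Q$.
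\end{proof}

We will also use the following known results.

\begin{facts}\label{facts}\
\begin{itemize}
\item[(a)] (Barth--Larsen, \cite{B}, \cite{La}.) The restriction
$H^i(\PP^N,{\mathbb Z})\to H^i(X,{\mathbb Z})$ is an isomorphism for
$i\le n-c$.
\item[(b)] (Zak, \cite{Z}.) If $X$ is nondegenerate and $3n>2(N-2)$, then the
secant variety of $X$ is $\PP^N$.
\item[(c)] (Bertini, \cite{Laz}, Theorem 3.3.1.) If $Y$ is irreducible and
$\pi:Y\to\PP^N$ is dominant, then the inverse image of a general line is
irreducible.
\item[(d)] (Grothendieck, \cite{Gr}, XIII, 2.1.) Let $W$ be locally defined by
$r$ equations in a smooth variety of dimension $M$. If an irreducible
component of $W$ meets the union of the other components, then the
intersection has dimension at least $M-r-1$.
\end{itemize}
\end{facts}

\section{Markings of multisecant lines}

From now on we assume that $k\ge2$ and $n>km$, and $P$ denotes a general point
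of $\PP^N$. We show first that the connected component containing a marked
line does not depend on the marking.

\begin{prop}\label{exchange}
Let $A$ be either $T_k(P)$ or $\Sigma_k$. Two points of $A$ with the same
underlying line belong to the same connected component of $A$.
\end{prop}

\begin{proof}
Put $A^+=T_{k+1}(P)$ in the first case and $A^+=\Sigma_{k+1}$ in the second.
We check that every irreducible component $C$ of $A$ or of $A^+$ meets every
locus $x_a=x_b$.

In the first case $\dim C\ge e_{k+1}\ge1$, and Remark \ref{ample} applies. In
the second case $\dim C\ge N-1+e_{k+1}\ge N$. If all the lines of $C$ lie in
$X$, then $C$ contains all their markings and the assertion is clear.
Otherwise choose a point $Q\notin X$ on a line of $C$. The universal line over
$C$ has dimension at least $N+1$, so the lines of $C$ through $Q$ form a
closed set of positive dimension. Again Remark \ref{ample} applies.

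Thus every transposition of the marked points has a fixed point on $C$. It
follows that the permutations of the marked points preserve each connected
component of $A$ and of $A^+$. In particular we may disregard the order of the
points.

Let now $(L,Z)$ and $(L,Z')$ be two points of $A$, where $Z\ne Z'$ are
effective divisors of degree $k$ on $L$. Choose $x,y\in L$ such that
$${\rm mult}_xZ<{\rm mult}_xZ',\qquad {\rm mult}_yZ>{\rm mult}_yZ'.$$
Then $Z+x$ is a subscheme of $X$. Order it once with $x$ in the last place and
once with $y$ in the last place. We get two points in the same connected
component of $A^+$. Forgetting the last point, we see that $(L,Z)$ and
$(L,Z+x-y)$ are in the same connected component of $A$. After finitely many
such steps we reach $Z'$.
\end{proof}

\begin{cor}\label{components}
The components of $T_k(P)$ have pairwise disjoint images in $\PP^{N-1}$, and
these images are the irreducible components of $X_k$.
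\end{cor}

\begin{proof}
By Theorem \ref{gp} the connected components of $T_k(P)$ are irreducible. Now
apply Proposition \ref{exchange}.
\end{proof}

Next we determine which components contain a $(k+1)$-secant line. Assume that
$k\ge3$. Then $n-c\ge2m$, so by Facts \ref{facts}(a) we have
$c_i(N_X)=n_iH^i$ with $n_i\in{\mathbb Z}$, for $0\le i\le c-1$. Put $n_c=d$
and
$$\gamma(t)=\sum_{i=0}^{c}n_i(-t)^{c-i}.$$
Formulas of the following kind go back to Ran (\cite{R1}) in codimension two.
We need them for each component separately.

\begin{prop}\label{degree}
Let $k\ge3$ and $1\le j\le k$. Let $T$ be a component of $T_j(P)$ and let
$T^+\subset T_{j+1}(P)$ be its inverse image under the map which forgets the
last point. Then $\deg T^+=\gamma(j)\deg T$.
\end{prop}

\begin{proof}
Let $V$ be the total space of $\OO(h)$ on $T$, with tautological section $t$,
and let $g:V\to\PP^N\setminus\{P\}$ be the natural map. We have $g^*H=h$. The
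divisor $D\subset V$ with equation $\prod_{a=1}^j(t-t_a)=0$ has class $jh$ and
is contained in $g^{-1}(X)$. Dividing local equations of $g^{-1}(X)$ by the
equation of $D$, we obtain local equations of $T^+\subset V$. So $T^+$ is the
residual scheme to $D$ in $g^{-1}(X)$. By Theorem \ref{gp} it is empty or
smooth of codimension $c$ in $V$.

The residual intersection formula (\cite{Fu}, \S9.2) gives
$$g^*[X]=[T^+]+\sum_{i=0}^{c-1}(-1)^{c-1-i}\,n_ih^i\,[D]^{c-i}$$
in $H^{2c}(V,{\mathbb Q})$. Since $g^*[X]=dh^c$, this says that
$[T^+]=\gamma(j)h^c$. The zero section of $V$ is a copy of $T$ and has class
$h$. We conclude by intersecting with it and with $h^{e_j-c}$, which makes
sense because $e_j\ge e_k\ge c$.
\end{proof}

\begin{cor}\label{nonempty}
Let $k\ge3$. Then $X_{k+1}\ne\emptyset$ if and only if
$\gamma(1)\cdots\gamma(k)\ne0$, and in this case $T^+\ne\emptyset$ for every
component $T$ of $T_k(P)$. This holds if $X$ is nondegenerate and $d$ has no
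prime factor $\le k$.
\end{cor}

\begin{proof}
Since $T_1(P)=X$, we have $\deg T_{k+1}(P)=d\,\gamma(1)\cdots\gamma(k)$. This
gives the equivalence, and then $T^+\neq\emptyset$ because $\gamma(k)\ne0$.

If $X$ is nondegenerate, then $T_2(P)\ne\emptyset$ by Facts \ref{facts}(b), so
$\gamma(1)\ne0$. For $2\le j\le k$ we have $\gamma(j)\equiv d\pmod j$, so
$\gamma(j)\ne0$ unless $j$ divides $d$.
\end{proof}

\section{The Stein factorization of a filling component}

In this section we prove Theorem \ref{main}. So we assume that
$X_{k+1}\ne\emptyset$, and we fix a filling component $\Sigma$ of $\Sigma_k$.

Let $\Sigma^\circ$ be the set of points of $\Sigma$ at which $\Sigma_k$ is
smooth, and let $\UU$ be the universal line over it. By Remark \ref{smooth},
$\UU$ is a smooth irreducible variety and
$\Sigma\cap T_k(P)\subset\Sigma^\circ$. Let $\pi:Y\to\PP^N$ be the
normalization of $\PP^N$ in the algebraic closure of $\CC(\PP^N)$ inside
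$\CC(\UU)$. As $\UU$ is normal, $\theta_k$ factors into morphisms
$$\UU\stackrel{\varphi}{\longrightarrow}Y\stackrel{\pi}{\longrightarrow}\PP^N.$$
Here $\pi$ is finite and the general fibre of $\varphi$ is irreducible. Since
$P$ is general, $\pi$ is \'etale over $P$, and the components of
$\Sigma\cap T_k(P)$ are the fibres of $\varphi$ over the points of
$\pi^{-1}(P)$.

We have to show that $\deg\pi=1$. This is done in three Claims.

\begin{claim}\label{line}
There is a line $L\ni P$ such that the scheme $L\cap X$ consists of $k+1$
distinct reduced points $x_0,\dots,x_k$, and such that the $k+1$ marked lines
$$z_a=(L,x_0,\dots,\widehat{x_a},\dots,x_k),\qquad a=0,\dots,k,$$
belong to the same component of $\Sigma\cap T_k(P)$.
\end{claim}

\begin{proof}
Some component $T$ of $\Sigma\cap T_k(P)$ has a nonempty inverse image $T^+$
in $T_{k+1}(P)$. For $k\ge3$ this follows from Corollary \ref{nonempty}. For
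$k=2$ it holds because $\Sigma=\Sigma_2$ and $X_3\ne\emptyset$.

The lines of $T^+$ form a family of dimension $e_{k+1}$, while
$\dim X_{k+2}\le e_{k+2}<e_{k+1}$. So a general line $L$ of $T^+$ meets $X$ in
a scheme of length exactly $k+1$. This scheme is reduced, because the lines
with reduced intersection are dense in $X_{k+1}$ (\cite{GP}, Theorem 1.1 and
the discussion following it). One of the $z_a$, suitably ordered, lies in $T$.
By Proposition \ref{exchange} all of them do.
\end{proof}

\begin{claim}\label{lift}
There is a section $s:L\to Y$ of $\pi$ over $L$ such that $\pi$ is \'etale at
every point of $s(L)$.
\end{claim}

\begin{proof}
Each $z_a$ lies in $\Sigma^\circ$, so it defines a section
$$s_a:L\to Y,\qquad s_a(Q)=\varphi(z_a,Q).$$
By Claim \ref{line} the points $s_a(P)$ coincide. Since $\pi$ is \'etale over
$P$, the sections $s_a$ agree near $P$, and hence on all of $L$. Call $s$ this
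common section.

Let $Q$ be any point of $L$. Choose $a$ such that $Q\ne x_b$ for all $b\ne a$.
Thus, if $Q\in X$, we take the index with $Q=x_a$. The scheme $T_k(P)$ is
smooth of dimension $e_k$ at $z_a$. By Proposition \ref{free} the same is true
for $T_k(Q)$, so $\theta_k$ is smooth at $(z_a,Q)$ by Remark \ref{smooth}.

Therefore $\theta_k$ has a local analytic section through $(z_a,Q)$. Composing
it with $\varphi$ we get a section of $\pi$ through $s(Q)$, defined on a
neighbourhood of $Q$ in $\PP^N$. Its image is an $N$-dimensional analytic germ
in $(Y,s(Q))$. As $Y$ is normal, the latter germ is irreducible, so the two
germs are equal. Hence $\pi$ is a local isomorphism at $s(Q)$.
\end{proof}

\begin{claim}\label{one}
The map $\pi$ has degree one.
\end{claim}

\begin{proof}
The map $\pi$ is injective on the compact set $s(L)$ and is a local
isomorphism at each of its points. So it maps an analytic neighbourhood of
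$s(L)$ isomorphically onto a neighbourhood $\Omega$ of $L$.

The lines contained in $\Omega$ form a nonempty open subset of $\GG$ in the
analytic topology. By Facts \ref{facts}(c) we can choose such a line $\ell$,
not contained in the branch locus, for which $\pi^{-1}(\ell)$ is irreducible.
This curve contains the image of a section over $\ell$, so it coincides with
that image. Hence a general point of $\ell$ has only one preimage, and
$\deg\pi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Claim \ref{one}, $\Sigma\cap T_k(P)$ is irreducible for every filling
component $\Sigma$. By Remark \ref{smooth} these varieties are pairwise
disjoint and they are all the components of $T_k(P)$. We conclude by Corollary
\ref{components}.
\end{proof}

\begin{ex}
The strict inequality in Theorem \ref{main} is needed. Let $X$ be the Veronese
surface in $\PP^4$ and let $k=2$, so that $n=k(c-1)$. Then $X_3$ is one point
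and $\Sigma_2$ is irreducible, but $X_2$ has three components. Here $T_3(P)$
is finite and Proposition \ref{exchange} fails for $T_2(P)$. The three
markings of the trisecant line through $P$ give three different lifts to the
triple cover $Y$.
\end{ex}

\section{Uniqueness of the filling component}

By Theorem \ref{main}, in order to prove Theorem \ref{irr} it is enough to
show that $\Sigma_k$ has only one filling component. The two Propositions of
this section do not use the assumption $X_{k+1}\ne\emptyset$.

\begin{prop}\label{connected}
All the filling components lie in one connected component of $\Sigma_k$. If
there are at least two of them, then each contains a divisor along which
$\Sigma_k$ is singular.
\end{prop}

\begin{proof}
Let $\Sigma$ and $\Sigma'$ be filling components and let $W,W'\subset\GG$ be
their images. A line which is not contained in $X$ has finitely many markings,
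so $W$ and $W'$ have codimension $km$. Their classes are nonnegative
combinations of Schubert classes.

The variety $W$ meets the $\PP^{N-1}$ of lines through $P$ properly, in a
nonempty set. The only Schubert class of codimension $km$ with nonzero
restriction to this $\PP^{N-1}$ is $\sigma_{km}$. So $\sigma_{km}$ occurs with
positive coefficient in $[W]$, and likewise in $[W']$. By Pieri's formula
$\sigma_{km}^2$ contains $\sigma_{km,km}$, which is nonzero since $km\le N-1$.
Products of Schubert classes are effective, hence $[W]\cdot[W']\ne0$.

It follows that $\Sigma$ and $\Sigma'$ contain two markings of the same line.
By Proposition \ref{exchange} they lie in the same connected component of
$\Sigma_k$.

If $\Sigma\ne\Sigma'$, then $\Sigma$ meets the union of the other irreducible
components of $\Sigma_k$. By Facts \ref{facts}(d) the intersection has
dimension at least $2N-3-km=\dim\Sigma-1$, and $\Sigma_k$ is singular along
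it.
\end{proof}

\begin{prop}\label{unique}
If $k\ge3$ and $n>(2k-3)m$, then $\Sigma_k$ has at most one filling component.
\end{prop}

\begin{proof}
Put $\kappa=(k-2)m$. The assumption gives
$$2\kappa\le n-c,\qquad e_k>\kappa.$$
Let $u:\Sigma_k\to\Sigma_2$ be the map which forgets $x_3,\dots,x_k$. Recall
that $\Sigma_2$ is the blow-up of $X\times X$ along the diagonal, and let $E$
be the exceptional divisor. By Facts \ref{facts}(a), the K\"unneth formula and
the blow-up formula, $H^{2\kappa}(\Sigma_2,{\mathbb Q})$ is spanned by
monomials in $x_1^*H$, $x_2^*H$ and $[E]$. By Remark \ref{ample} each of these
three classes restricts to $h$ on $T_2(P)$.

Let $\Sigma$ be a filling component. Then $u(\Sigma)$ has codimension $\kappa$
in the smooth variety $\Sigma_2$, so
$$[u(\Sigma)]|_{T_2(P)}=\lambda h^\kappa$$
for some $\lambda\in{\mathbb Q}$. The set
$u(\Sigma)\cap T_2(P)=u(\Sigma\cap T_k(P))$ is nonempty of dimension
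$e_k=e_2-\kappa$. So the intersection is proper, and $\lambda>0$.

Let $\Sigma'$ be any filling component and let $T'$ be a component of
$\Sigma'\cap T_k(P)$. The pull-back of $[u(\Sigma)]$ to $T'$ is
$\lambda h^\kappa$, which is nonzero because $h$ is ample and
$\dim T'>\kappa$. Hence $u(T')$ meets $u(\Sigma)$. This means that some line
through $P$ has one marking in $T'$ and one in $\Sigma$. By Proposition
\ref{exchange} both markings lie in $T'$. Since $\Sigma_k$ is smooth along
$T'$, we get $\Sigma=\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
There is a filling component, because $X_k\supset X_{k+1}\ne\emptyset$. It is
unique by Proposition \ref{connected} in case (i), and by Proposition
\ref{unique} in case (ii). Now Theorem \ref{main} shows that $X_k$ is
irreducible.
\end{proof}

\begin{rem}
For $k=3$ condition (ii) is the same as \eqref{range}, and the Palatini
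threefold shows that it cannot be weakened. For $k\ge4$, a counterexample to
the conjecture with $X_{k+1}\ne\emptyset$ would satisfy $n\le(2k-3)(c-1)$. It
would have at least two filling components, each meeting the rest of
$\Sigma_k$ in a divisor. We do not know how to exclude this.
\end{rem}

\end{document}
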